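# Stability Threshold and Excitations of a Vortex in Homogeneous Polariton Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the singly quantized vortex of a uniformly pumped microcavity-polariton condensate when the blueshift greatly exceeds the linewidth. This regime includes the high-pump limit of the model for any fixed material parameters. We prove that a stationary vortex exists and emits a radial current. Its growing low-lying excitations, for all angular momenta, are determined by one explicit function. The vortex is unstable when the ratio of the reservoir and condensate decay rates is below a critical value, although the background is stable. Above this value, no low-lying excitation grows at a rate comparable to the linewidth. The critical ratio is $(1-P_{th}/P)/4$ without reservoir repulsion, and we obtain it in closed form for any repulsion at high pump. Thus a slow reservoir destabilizes the vortex however strong the pump is.

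---

Microcavity polaritons are light bosons that condense at temperatures far above those of atomic gases [1]. They leak out of the cavity, so a microcavity-polariton condensate (MPC) survives only while a pumped reservoir refills it. Quantized vortices have been observed in MPCs [2]. The standard theory couples a complex Gross-Pitaevskii equation to a rate equation for the reservoir [3]. The reservoir is undepleted at the center of a vortex, so every vortex sits on a peak of gain, and it is natural to ask whether it can remain there.

Chen, Cheng and Hsieh [4] computed the excitations of a vortex for a fast reservoir and concluded that it is stable. Their steady state balances gain and loss at every point. This can only be approximate, because the gain is raised in the core. The stability condition of the uniform state is known [5]. Liew *et al.* [6] and Ma *et al.* [7] found rotating vortex cores numerically at low pump, and Ref. [6] expected the reservoir to become negligible at very strong pump. Self-accelerating vortices occur in models without a dynamical reservoir [8, 9], and the idea that slow gain sets a vortex in motion goes back to the "restless vortex" of class-B lasers [10]. For the complex Ginzburg-Landau equation, the wavenumber emitted by a vortex was derived by Hagan [11], and existence is proved in Refs. [12]. We know of no existence proof or exact stability threshold for the vortex of the reservoir model.

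In this Letter we supply both in the limit of large blueshift. We first construct an exact steady vortex. We then reduce its Bogoliubov equations to a scalar dispersion relation, with error bounds, and count the unstable roots. No numerical computation is used.

The condensate $\Psi$ and the reservoir density $n_R$ obey

$$i\partial_t\Psi=\Big[-\tfrac{\hbar}{2m}\nabla^2+g|\Psi|^2+g_Rn_R+\tfrac i2(Rn_R-\gamma)\Big]\Psi,\qquad \partial_tn_R=P-(\gamma_R+R|\Psi|^2)n_R .$$

The linear gain $Rn_R$ corresponds to $\beta=1$ in Ref. [4]. The threshold is $P_{th}=\gamma\gamma_R/R$, the pump coefficient is $\alpha=P/P_{th}-1$, and the uniform density is $n_c=\alpha\gamma_R/R$. We measure $\Psi$, $n_R$, time and length in units of $\sqrt{n_c}$, $\gamma/R$, $1/gn_c$ and $\xi=\sqrt{\hbar/2mgn_c}$. After removing a constant frequency,

$$i\partial_t\psi=-\nabla^2\psi+|\psi|^2\psi+\varepsilon(\eta+\tfrac i2)(n-1)\psi,\tag{1}$$

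$$\partial_tn=\varepsilon\Gamma\,[\,1+\alpha-(1+\alpha|\psi|^2)n\,],\tag{2}$$

where $\varepsilon=\gamma/gn_c$, $\Gamma=\gamma_R/\gamma$ and $\eta=g_R/R$.

Throughout, $\Gamma>0$ and $\eta\ge0$ are fixed, and

$$\varepsilon\to0,\qquad \alpha\to\alpha_\infty\in(0,\infty],\qquad \varepsilon\alpha\ \text{stays bounded}.$$

Since $\varepsilon\alpha=R\gamma/g\gamma_R$ is independent of $P$, raising the pump in any given sample is the case $\alpha_\infty=\infty$. The uniform state is stable for $1+\alpha>\eta\varepsilon\alpha$ [5], which holds in our limit.

We write $\Lambda=\ln(1/\varepsilon)$, $\kappa=\varepsilon^4$ and $\omega(r)=(r^2+1/\alpha)^{-1}$, so that $\int_0^{4/\varepsilon}\omega\,r\,dr=O(\Lambda)$. The notation $A\lesssim B$ means $A\le CB$, and $A\lessapprox B$ means $A\le C\Lambda^CB$. Constants depend only on the fixed parameters, and $o(1)$ refers to $\varepsilon\to0$.

A steady vortex has the form $\psi=F(r)e^{i(\theta+S(r))-i(1+k^2)t}$ and $n=1+N$, where $N=\alpha(1-F^2)/(1+\alpha F^2)$. With the radial flow $u=S'$, Eq. (1) becomes

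$$F''+F'/r-F/r^2+(1-F^2)F=(u^2-k^2+\varepsilon\eta N)F,\tag{3}$$

$$(rF^2u)'=\tfrac12\varepsilon\,rF^2N.\tag{4}$$

By Eq. (4), $u\equiv0$ would force $F\equiv1$, so a vortex must carry a radial current.

Let $f$ be the conservative profile, which solves Eq. (3) with zero right side, $f(0)=0$ and $f(\infty)=1$. It satisfies $f'>0$ on $[0,\infty)$, and $1-f^2=r^{-2}+O(r^{-4})$ and $f'=O(r^{-3})$ at infinity [13]. Our first result is the following.

**(I)** *For small $\varepsilon$, Eqs. (3) and (4) have a regular solution with $F\to1$ and $u\to k$ as $r\to\infty$, where $0<k\le\kappa/2$. It obeys*

$$|F/f-1|+|F'-f'|\lesssim\frac{\varepsilon\Lambda}{1+r^2}+\kappa^2,\qquad 0\le u\le\bar u:=\varepsilon\Lambda^2\sqrt\omega+\kappa.\tag{5}$$

To prove (I), we first take any continuous $u$ with $0\le u\le\bar u$ and any $k\in[0,\kappa/2]$. Setting $F=f(1+h)$ turns Eq. (3) into

$$-h''-(1/r+2f'/f)h'+2f^2h=-f^2(3h^2+h^3)-(1+h)(u^2-k^2+\varepsilon\eta N).\tag{6}$$

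The two homogeneous solutions behave as $1$ and $r^{-2}$ at the origin, and as $r^{-1/2}e^{\pm\sqrt2r}$ at infinity. The Green function is therefore $O(\min(r',1)e^{-|r-r'|})$. It maps $\omega$ to $O(\Lambda/(1+r^2))$ and $1$ to $O(1)$.

On the set $|h|\le\Lambda[\varepsilon\Lambda/(1+r^2)+\kappa^2]$, the right side of Eq. (6) is $O(\varepsilon\omega+\kappa^2)$, and its $h$-derivative is $O(\varepsilon\Lambda^2(1+\omega))$. Contraction in the supremum norm gives a unique solution, with the bound on $F/f-1$ in Eq. (5). The bound on $F'$ follows by integrating Eq. (6) once for $r\le1$, and by interpolation for $r\ge1$.

Next define $j=\frac\varepsilon2\int_0^rF^2N\,r\,dr$ and $v=j/rF^2$. Consider the map $(u,k)\mapsto(\tilde u,\tilde k)$ given by

$$\tilde u=v\ \text{clipped to }[0,\bar u],\qquad \tilde k=k+\int_0^\infty e^{-r}(v-\tilde u)\,dr\ \text{ clipped to }[0,\kappa/2].\tag{7}$$

For fixed $\varepsilon$, the functions $v$ are locally equi-Lipschitz and grow at most linearly. The map is thus continuous and compact for locally uniform convergence, and the Schauder-Tychonoff theorem gives a fixed point. We must show that $u=v$ at this point.

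For $r\le r_1=1/\varepsilon$, the quantity $1-F^2$ is comparable to $1/(1+r^2)$. Hence $0<v\lesssim\varepsilon\Lambda\sqrt\omega$ there, so $v<\bar u$, and $j(r_1)$ is comparable to $\varepsilon\Lambda$.

For $r\ge r_1$, put $x=1-F$, $W=u^2-k^2+r^{-2}$ and $[W](r)=\sup_{r'\ge r_1}e^{-|r-r'|}|W(r')|$. Equation (3) reads

$$(-\nabla^2+2)x=W+O(\varepsilon)(|x|+|W|),$$

and $x=(\frac12+O(\varepsilon\Lambda))W$ at $r_1$. For each $r_0$, apply the maximum principle with a multiple of $\cosh(r-r_0)$ as barrier, first to $x$ and then to $x-W(r_0)/2$. This gives

$$|x|+|x'|\lesssim[W],\qquad |x-W/2|\lesssim\varepsilon\Lambda[W]+[W'].\tag{8}$$

Almost everywhere, $u'$ equals $0$, $\bar u'$ or $v'=\varepsilon N/2-v/r-2vF'/F$. Thus $|u'|\lesssim\varepsilon[W]+u/r$, and $[W']\lesssim\varepsilon[W]+k^2/r$. Since $[W]\le|W|+[W']$, we also have $[W]\lesssim|W|+k^2/r$. With $p=\varepsilon\alpha/2(1+\alpha)$, Eq. (8) yields

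$$j'/r=p\,[(1+o(1))W+O(k^2/r)],\qquad v'+v/r=p\,[(1+o(1))W+O(k^2/r)].\tag{9}$$

The second relation holds wherever $0\le v\le\bar u$.

Equation (9) shows that $v$ cannot return to $[0,\bar u]$ after leaving it. Let $r_2=3/(2p\kappa)$. For $r_1\le r\le r_2$,

$$j\le C\varepsilon\Lambda+(1+o(1))p\kappa^2r^2/2,$$

so $v<\bar u$. At a point $r\ge r_2$ where $v=\bar u$,

$$(v-\bar u)'\ge(\tfrac34-o(1))p\kappa^2-(1+o(1))\kappa/r>0 .$$

At the lower edge, $j\ge j(r_1)-4p>0$ for $r_1\le r\le2/k$, while $j'<0$ at any zero of $v$ with $r\ge2/k$.

An upward exit therefore makes the integral in Eq. (7) positive and forces $k=\kappa/2$. A downward exit forces $k=0$. The latter is impossible, since $j>0$ everywhere when $k=0$. If $k=\kappa/2$, then $v(2/k)\lesssim\varepsilon\Lambda\kappa<k/2$, and $v'<0$ whenever $v=k/2$ and $r\ge2/k$. So the upward exit is impossible too. Hence $u=v$, and Eq. (4) holds.

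Finally, $k=0$ would give $rj'\ge p(1+j^2)/2$, and $j$ would blow up at a finite radius. Hence $k>0$, and $u'=p(1+o(1))(u^2-k^2)+O(1/r)$. If $u-k$ did not tend to zero, this equation would drive $u$ out of $[0,\bar u]$. Therefore $u\to k$, and $F\to1$ by Eq. (8). This proves (I).

Equation (5) justifies the law $\xi\propto n_c^{-1/2}$ for the condensate core in Ref. [4]. The reservoir, however, is $n=(1+\alpha)/(1+\alpha F^2)$. At high pump it forms a peak of height $1+\alpha$ and width of order $\xi/\sqrt\alpha$. Its integrated gain does not vanish as the pump increases.

We turn to the excitations. Replace $F$ in $\psi$ by $F+Ue^{iq\theta+\varepsilon zt}+V^*e^{-iq\theta+\varepsilon z^*t}$. In laboratory units the excitation frequency is $\Omega=i\gamma z$, and the growth rate is $\gamma\,\mathrm{Re}\,z$. With $\rho=F^2$, Eq. (2) gives the reservoir amplitude $-bF(U+V)$, where

$$b=\frac{\Gamma\alpha(1+\alpha)}{(1+\alpha\rho)[z+\Gamma(1+\alpha\rho)]}.$$

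The Bogoliubov equations for $U_+=U$ and $U_-=V$ are

$$\pm i\varepsilon zU_\pm=\Big[-\nabla_\pm^2+\frac{(q\pm1)^2}{r^2}+\rho-1-k^2+\varepsilon(\eta\pm\tfrac i2)N\Big]U_\pm+\rho\big[1-\varepsilon(\eta\pm\tfrac i2)b\big](U+V),\tag{10}$$

with $\nabla_\pm^2=r^{-1}(\partial_r\pm iu)\,r\,(\partial_r\pm iu)$. A *mode* is a nonzero solution with $U_\pm e^{i(q\pm1)\theta}\in H^1(\mathbb R^2)$. Modes come in conjugate pairs $(q,z)$ and $(-q,z^*)$.

Let $\varphi(s)$ be the value of $rf'/f$ at the radius where $1+\alpha f^2=s$, and define

$$D_\alpha(z)=1-\Big(1+\frac1\alpha\Big)\int_1^{1+\alpha}\frac{(s-1)\,[\frac12+i\eta\varphi(s)]}{s^2\,(z+\Gamma s)}\,ds.\tag{11}$$

At $\alpha=\infty$ we have $\varphi=1$, and the profile drops out:

$$D_\infty(z)=1-\Big(\frac12+i\eta\Big)\frac{(\Gamma+z)\ln(1+z/\Gamma)-z}{z^2}.\tag{12}$$

By dominated convergence, $D_\alpha\to D:=D_{\alpha_\infty}$ uniformly in $\mathrm{Re}\,z\ge0$, and $D\to1$ as $|z|\to\infty$ there. For any fixed $\delta,a\in(0,1)$, we consider the window

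$$\mathrm{Re}\,z\ge\delta,\qquad|z|\le\varepsilon^{a-1}.\tag{13}$$

It comprises all growth rates above $\delta\gamma$ with $|\Omega|\le\varepsilon^agn_c$. Our main result holds for every vortex with the properties in (I).

**(II)** *There is a number $\Gamma_c(\alpha_\infty,\eta)>0$ with the following properties.*

*(a) If $\Gamma<\Gamma_c$, then $D$ has exactly one zero $z_*$ in $\mathrm{Re}\,z>0$. For $\delta<\mathrm{Re}\,z_*$ and small $\varepsilon$, the window contains exactly one conjugate pair of modes. It has $q=\pm1$, and $z\to z_*$ for $q=1$.*

*(b) If $\Gamma\ge\Gamma_c$, then for small $\varepsilon$ the window contains no mode of any $q$.*

*For $\eta=0$,*

$$\Gamma_c=\frac{\alpha_\infty}{4(1+\alpha_\infty)}=\frac14\Big(1-\frac{P_{th}}P\Big).\tag{14}$$

*For $\alpha_\infty=\infty$, the threshold is at most $1/4$. It is given parametrically, for $y>0$, by*

$$2\eta=\frac{\frac12\ln(1+y^2)-1+y^{-1}\arctan y}{\arctan y-\frac1{2y}\ln(1+y^2)},\qquad\Gamma_c=\frac{1+4\eta^2}{2y}\Big[\arctan y-\frac{\ln(1+y^2)}{2y}\Big].\tag{15}$$

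We begin the proof by counting the zeros of $D$. This requires that $\varphi=rf'/f$ decreases. Let a dot denote $r\,d/dr$, and put $G=f^2(1+\varphi)-1$. The profile equation gives

$$(f^2\dot\varphi)^{\textstyle\cdot}=2r^2f^2G,\qquad\dot G=f^2[2\varphi(1+\varphi)+\dot\varphi].$$

Near the origin $G<0$, so $\dot\varphi<0$. At a first zero of $\dot\varphi$ we would have $G\ge0$, and both $G$ and $\dot\varphi$ would then stay positive. This contradicts $0<\varphi\to0$.

Write $D=1-\Sigma(z/\Gamma)/\Gamma$, where $\Sigma$ is independent of $\Gamma$. For real $y$,

$$\Sigma(iy)=\int\Big[\frac12+\eta\varphi\frac ys+i\Big(\eta\varphi-\frac y{2s}\Big)\Big]d\mu,\qquad d\mu=\Big(1+\frac1{\alpha_\infty}\Big)\frac{(s-1)\,ds}{s(s^2+y^2)}.$$

The imaginary part is positive for $y<0$. For $y>0$ it has the sign of $2\eta-\langle y/s\rangle/\langle\varphi\rangle$, where brackets denote $\mu$-averages.

Raising $y$ multiplies $\mu$ by an increasing function of $s$, so $\langle\varphi\rangle$ does not increase. In the variable $\sigma=y/s$, the measure is proportional to $(1-\sigma/y)\,d\sigma/(1+\sigma^2)$ on $y/(1+\alpha_\infty)<\sigma<y$. Raising $y$ moves this interval to the right and multiplies the density by an increasing function of $\sigma$. Thus $\langle y/s\rangle/\langle\varphi\rangle$ increases strictly, and its limits are $0$ and $\infty$.

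Consequently $\mathrm{Im}\,\Sigma(iy)$ vanishes at a single point $y_*\ge0$, and we set $\Gamma_c=\Sigma(iy_*)>0$. The curve $\Sigma(iy)$ runs from $0$ through the upper half-plane to $\Gamma_c$, and returns to $0$ through the lower half-plane. By the argument principle, $D$ has one simple zero in $\mathrm{Re}\,z>0$ if $\Gamma<\Gamma_c$, and none if $\Gamma>\Gamma_c$. There is none at $\Gamma=\Gamma_c$ either, since such a zero would persist for larger $\Gamma$.

For $\eta=0$ we have $y_*=0$, and $\Sigma(0)$ gives Eq. (14). For $\alpha_\infty=\infty$ we have $\Sigma(iy)=(\frac12+i\eta)I$, with $I=\int_0^1(1-x)\,dx/(1+iyx)$. Its real and imaginary parts give Eq. (15). At threshold $\Gamma_c=|I|^2/(2\,\mathrm{Re}\,I)$, which is at most $1/4$ by the Cauchy-Schwarz inequality.

It remains to connect $D$ with the modes. We may take $q\ge0$. Put $X=U+V$, $Y=U-V$ and $\Phi=(X,Y)$, and from now on let $\int$ mean $\int r\,dr$. Let $b_\infty$ be the value of $b$ at $\rho=1$, and let $\zeta=z+b_\infty$. In the window, $|b_\infty|\le1$ and $\mathrm{Re}\,\zeta\ge\delta$. The sum and difference of Eqs. (10) have the weak form $T_z[\Phi,\tilde\Phi]=0$ for all $\tilde\Phi$, where

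$$T_z[\Phi,\tilde\Phi]=B_q[\Phi,\tilde\Phi]-i\varepsilon\int(zY\tilde X^*+\zeta X\tilde Y^*)+E[\Phi,\tilde\Phi].\tag{16}$$

Here $B_q$ is the Hermitian form of the conservative vortex,

$$B_q[\Phi]=\int\Big[|\Phi'|^2+\Big(\frac{q^2+1}{r^2}+f^2-1\Big)|\Phi|^2+2f^2|X|^2+\frac{4q}{r^2}\mathrm{Re}\,XY^*\Big].$$

We use the norm

$$\|\Phi\|^2=\int\big(|\Phi'|^2+\omega|\Phi|^2+|X|^2+\varepsilon^2|Y|^2\big)+q^2\int_{r>1}|\Phi|^2/r^2 .$$

The remainder $E$ consists of four kinds of terms:

- the flow terms $\mp2i\int u(U_\pm'\tilde U_\pm^*-U_\pm\tilde U_\pm'^*)$;
- potentials built from $\rho-f^2$, $u^2-k^2$ and $\varepsilon N$;
- the term $-2\varepsilon\eta\int\rho bX\tilde X^*$;
- the term $-i\varepsilon\int(\rho b-b_\infty)X\tilde Y^*$.

Equation (5) gives $|\rho b|\lesssim1+\omega$ and $|N|+|\rho b-b_\infty|\lesssim\omega+\kappa^2$. Therefore $|E|\lesssim\varepsilon\Lambda^2\|\Phi\|\|\tilde\Phi\|$, uniformly in $q$ and $z$.

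The positivity of $B_q$ is well known [14], but we need a quantitative version. Direct substitution, using the equation for $f$, gives

$$B_0=\int f^2\big[|(X/f)'|^2+|(Y/f)'|^2+2|X|^2\big],$$

$$B_1=\int\Big[f'^2|\hat x'|^2+\frac{f^2}{r^2}|\hat y'|^2+\frac{2ff'}{r^3}|\hat x-\hat y|^2\Big],\qquad\hat x=\frac X{f'},\quad\hat y=-\frac{rY}f,$$

and $B_q\ge B_1+(q-1)^2\int|\Phi|^2/r^2$ for $q\ge2$. Define $\mathcal E[\Phi]=B_q[\Phi]+\varepsilon^2\int|Y|^2$ and $\Pi(\Phi)=\hat y(1)$. We claim that

$$\|\Phi\|^2\lesssim\Lambda^2\big(\mathcal E[\Phi]+\delta_{q1}|\Pi(\Phi)|^2\big).\tag{17}$$

The centrifugal terms of $B_q$ are nonnegative, so

$$\int(|\Phi'|^2+2f^2|X|^2)\le B_q+\int(1-f^2)|\Phi|^2.\tag{18}$$

For $q\ge2$, the claim follows at once. For $q=0,1$ it suffices to bound $\int\omega|\Phi|^2$.

For $q=0$, we have $|Y/f|^2\lesssim\mathcal E$ at some point of $[1/\varepsilon,2/\varepsilon]$. Integrating the derivative gives $|Y/f|^2\lesssim\Lambda\mathcal E$ on $[1,1/\varepsilon]$. Beyond this interval $\omega\le\varepsilon^2$. For $r\le1$ we apply Hardy's inequality, $\int_{r<1}|y|^2\lesssim|y(1)|^2+\int_{r<1}r^2|y'|^2$, to $y=Y/f$ and $y=X/f$. For $r\ge1$, $B_0$ controls $X$ directly.

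For $q=1$, the formula for $B_1$ gives $|\hat x|^2+|\hat y|^2\lesssim(1+|\ln r|)(B_1+|\Pi|^2)$ on each fixed interval $(0,r_0)$. Hardy's inequality gives $\int_{r>1}|\hat y|^2/r^4\lesssim B_1+|\Pi|^2$. Choosing $r_0$ with $f(r_0)^2\ge1/2$, Eq. (18) then controls $\int_{r>r_0}|X|^2$. This proves Eq. (17).

The damping $\varepsilon b_\infty$ in Eq. (16) is as large as the growth rates we seek, so it cannot be treated as an error. We handle it by the choice of test function. Let $L=(\varepsilon|z|)^{-1/2}$, so that $\varepsilon^{-a/2}\le L\lesssim\varepsilon^{-1/2}$. Take smooth cutoffs with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $r\le L$ and $\chi_1=0$ for $r\ge2L$. Set

$$\tilde\Phi=\big(X+\chi_2^2[(b_\infty/z)^*X+\varepsilon\tau^*Y],\ Y\big),\qquad\tau=\frac{i\tau_0\zeta}{z|z|^2},$$

with a small constant $\tau_0>0$. The map $\Phi\mapsto\tilde\Phi$ is invertible because $z+\chi_2^2b_\infty\neq0$, and $\|\tilde\Phi\|\lesssim\|\Phi\|$.

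Let $A=\int\chi_2^2[|X'|^2+(2+q^2/r^2)|X|^2]$ and $e=\|\Phi\|^2/L$. Both $B_q[\Phi,(\chi_2^2X,0)]$ and $B_q[\Phi]-B_q[(\chi_1X,Y)]$ equal $A+O(e)$. In particular, $A\le B_q[\Phi]+O(e)$. The quantity $|z|^2\mathrm{Re}(\zeta^{-1}T_z[\Phi,\tilde\Phi])$ has four contributions.

1. The terms of $B_q$ without $\tau$ give $|z|^2\mathrm{Re}[\zeta^{-1}B_q+(z^{-1}-\zeta^{-1})A]+O(e)$. Since $|z^{-1}-\zeta^{-1}|\lesssim|z|^{-2}$, this is at least $|z|^2\min(\mathrm{Re}\,z^{-1},\mathrm{Re}\,\zeta^{-1})B_q-O(e)\ge c_0B_q-O(e)$, with a constant $c_0>0$.

2. The middle term of Eq. (16), without $\tau$, gives $-i\varepsilon|z|^2\int[2\,\mathrm{Re}\,XY^*-\chi_1^2(b_\infty/\zeta)YX^*]$. Its real part is $O(\varepsilon|z|L\|\Phi\|^2)=O(e)$.

3. For the terms with $\tau$, we use $B_q[\Phi,(\chi_2^2Y,0)]=2\int\chi_2^2XY^*+O(\|\Phi\|^2)$. They give at least $\tau_0\big(\frac12\varepsilon^2\int\chi_2^2|Y|^2-A/\delta^2\big)-O(e)$.

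4. The remainder $E$ gives $O(\varepsilon|z|\Lambda^2\|\Phi\|^2)=O(e)$.

Also $\varepsilon^2\int\chi_1^2|Y|^2=O(e)$. For small $\tau_0$ we obtain, with a constant $c_1>0$,

$$c_1\mathcal E[\Phi]\le|z|^2\,\mathrm{Re}\big(\zeta^{-1}T_z[\Phi,\tilde\Phi]\big)+CL^{-1}\|\Phi\|^2.\tag{19}$$

Since $\Lambda^2/L\to0$, Eqs. (17) and (19) exclude all modes with $q\ne1$. They also exclude modes with $q=1$ and $\Pi=0$.

For $q=1$, let $\hat T_z[\Phi,\Phi_2]=T_z[\Phi,\Phi_2]+\Pi(\Phi)\Pi(\Phi_2)^*$. We have $\Pi(\tilde\Phi)=\Pi(\Phi)$, so the same inequalities and the Lax-Milgram theorem show that $\hat T_z$ is invertible. Its inverse is analytic in $z$. For bounded $z$, it has norm $O(\Lambda^2)$ with respect to $\|\cdot\|$ and the dual norm.

The $q=1$ channel contains the translations. Those of the conservative and the exact vortex are, respectively,

$$\Phi_0=(f',-f/r),\qquad\Phi_1=(X_1,Y_1)=(F',\ iuF-F/r).$$

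The second solves Eq. (10) exactly at $z=0$. Moreover $b(0)-b(z)=zc$, where

$$c=\frac{\alpha(1+\alpha)}{(1+\alpha\rho)^2[z+\Gamma(1+\alpha\rho)]},\qquad|\rho c|\lesssim1+\omega.$$

The operator associated with $T_z$ therefore acts as

$$T_z\Phi_1=\varepsilon z\,\big(-iY_1+2\eta\rho cX_1,\ -iX_1+i\rho cX_1\big).\tag{20}$$

Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Put $\Phi_A=\chi(\varepsilon r/2)\Phi_1/\Pi(\Phi_1)$ and $\Phi_B=\chi(\varepsilon r)\Phi_0$. Both have $\Pi=1$, and $|\Pi(\Phi_1)-1|\lessapprox\varepsilon$.

For $r\le4/\varepsilon$, the components of $\Phi_0$ and $\Phi_1$ are $O((1+r)^{-2})$ and $O((1+r)^{-1})$. In the cutoff regions their derivatives are $O(r^{-2})$, by Eqs. (3)–(5). Commuting a cutoff through $T_z$ or $B_1$ thus costs $O(\varepsilon)\|\Phi\|$. We have $\mathcal E[\Phi_B]\lessapprox\varepsilon^2$ and $\|\Phi_B\|\lessapprox1$. Equations (16) and (20) and the Cauchy-Schwarz inequality then give

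$$|T_z[\Phi_A,\Phi]|+|T_z[\Phi_B,\Phi]|+|T_z[\Phi,\Phi_B]|\lessapprox\varepsilon|z|\,\|\Phi\|.\tag{21}$$

Inverting $\hat T_1$ shows that $\|\Phi_A-\Phi_B\|\lessapprox\varepsilon$.

The cutoff of $\Phi_A$ equals one on the support of $\Phi_B$. Hence Eq. (20) gives exactly

$$\Pi(\Phi_1)\,T_z[\Phi_A,\Phi_B]=i\varepsilon z\int_0^\infty\chi(\varepsilon r)\Big[(Ff)'-iruFf'-\rho cF'(f+2i\eta rf')\Big]dr .$$

The first term integrates to $1+O(\varepsilon^2)$, and the second to $O(\varepsilon\Lambda^2)$. In the third we may replace $F$ by $f$ and remove the cutoff. By Eq. (5) and $|\partial\ln(\rho c)/\partial\ln\rho|\le4$, the error is $\lessapprox\varepsilon$. The substitution $s=1+\alpha f^2$ then produces Eq. (11):

$$\big|T_z[\Phi_A,\Phi_B]/i\varepsilon z-D_\alpha(z)\big|\lessapprox\varepsilon.\tag{22}$$

Now let $\Phi$ be a mode in the window, normalized by $\Pi(\Phi)=1$. Equations (17) and (19) give $\mathcal E[\Phi]\lessapprox1/L$. Applying Eq. (17) to $\Phi-\Phi_B$ gives $\|\Phi-\Phi_A\|\lessapprox L^{-1/2}$. Since $T_z[\Phi,\Phi_B]=0$, Eqs. (21) and (22) imply

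$$|D_\alpha(z)|\lessapprox L^{-1/2}\le\varepsilon^{a/4}.$$

This proves (b). In case (a), it confines all $q=1$ modes to an arbitrarily small disc about $z_*$.

On that disc, define $\Xi$ by $\hat T_z[\Xi,\Phi]=\Pi(\Phi)^*$ for all $\Phi$, and put $d(z)=1-\Pi(\Xi)$. Then $T_z[\Xi,\Phi]=d(z)\Pi(\Phi)^*$. A mode exists exactly when $d(z)=0$, and it is then a multiple of $\Xi$.

Since $\hat T_z[\Xi-\Phi_A,\Phi]=-T_z[\Phi_A,\Phi]$, Eq. (21) gives $\|\Xi-\Phi_A\|\lessapprox\varepsilon$. Evaluating $d=T_z[\Xi,\Phi_B]$ with Eqs. (21) and (22), we find

$$|d(z)/i\varepsilon z-D_\alpha(z)|\lessapprox\varepsilon .$$

By Rouché's theorem, $d$ has exactly one zero in the disc. This completes the proof of (II).

The instability in (a) is also nonlinear. If the generator of a strongly continuous semigroup has spectrum in the open right half-plane, and the nonlinearity is continuous and quadratically small in the same Banach space, then the equilibrium is unstable [15]. These hypotheses hold for perturbations of $(\psi,n)$ in $H^2\times H^2$. That space is an algebra, and the linearized generator is a bounded perturbation of $i\nabla^2\oplus0$.

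The growing mode is a displacement of the core. A displaced vortex leaves its gain peak behind, and the condensate created there pushes it further away. The lagging reservoir potential deflects this motion. For $\eta>0$, Eq. (11) forces $\mathrm{Im}\,z_*>0$, so the core spirals outward against its own circulation. This is the sense of rotation seen at low pump in Ref. [7].

Equation (15) gives $\Gamma_c\to1/4$ as $\eta\to0$, and $\Gamma_c\sim\pi\eta^2e^{-1-\pi\eta}$ as $\eta\to\infty$. The ratio $\Gamma=5$ used in Ref. [4] lies above the high-pump threshold, so (b) supports the conclusion drawn there for a fast reservoir. That conclusion does not extend to slow reservoirs. For $\Gamma<\Gamma_c$, the growth rate tends to the positive constant $\gamma\,\mathrm{Re}\,z_*$ as $P\to\infty$, so the reservoir never becomes negligible.

In conclusion, we have constructed the stationary vortex of a homogeneous MPC at large blueshift and determined its growing low-lying excitations for every angular momentum. It has exactly one unstable conjugate pair in the window (13) when $\gamma_R/\gamma<\Gamma_c$ and $\delta<\mathrm{Re}\,z_*$, and none when $\gamma_R/\gamma\ge\Gamma_c$. The instability statement is complete. The converse is limited to the window: it does not exclude frequencies above $\varepsilon^agn_c$, or growth much slower than $\gamma$, such as a weak core acceleration of the type found in Ref. [9]. These questions and the final state of the moving core remain open.

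---

[1] J. Kasprzak *et al.*, Nature **443**, 409 (2006).

[2] K. G. Lagoudakis *et al.*, Nat. Phys. **4**, 706 (2008).

[3] M. Wouters and I. Carusotto, Phys. Rev. Lett. **99**, 140402 (2007).

[4] T.-W. Chen, S.-C. Cheng, and W.-F. Hsieh, arXiv:1111.6672.

[5] L. A. Smirnov, D. A. Smirnova, E. A. Ostrovskaya, and Yu. S. Kivshar, Phys. Rev. B **89**, 235310 (2014).

[6] T. C. H. Liew *et al.*, Phys. Rev. B **91**, 085413 (2015).

[7] X. Ma, Y. V. Kartashov, T. Gao, L. Torner, and S. Schumacher, arXiv:2007.03755.

[8] V. N. Gladilin and M. Wouters, New J. Phys. **19**, 105005 (2017); arXiv:1810.06365.

[9] I. Aranson, L. Kramer, and A. Weber, Phys. Rev. Lett. **72**, 2316 (1994).

[10] C. O. Weiss, H. R. Telle, K. Staliunas, and M. Brambilla, Phys. Rev. A **47**, R1616 (1993).

[11] P. S. Hagan, SIAM J. Appl. Math. **42**, 762 (1982).

[12] N. Kopell and L. N. Howard, Adv. Appl. Math. **2**, 417 (1981); M. Aguareles, I. Baldomá, and T. M.-Seara, arXiv:2306.02191.

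[13] R.-M. Hervé and M. Hervé, Ann. Inst. H. Poincaré Anal. Non Linéaire **11**, 427 (1994); X. Chen, C. M. Elliott, and T. Qi, Proc. Roy. Soc. Edinburgh A **124**, 1075 (1994).

[14] P. Mironescu, J. Funct. Anal. **130**, 334 (1995); M. del Pino, P. Felmer, and M. Kowalczyk, Int. Math. Res. Not. **2004**, 1511.

[15] J. Shatah and W. Strauss, Contemp. Math. **255**, 189 (2000).
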